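\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Dt}{D_{\rm tri}}

\begin{document}

\title{Mean-field theory for quantum spin chains\\ with interactions of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean-field theory is the usual first approach to a phase transition, but it is an uncontrolled approximation, especially in low dimensions. For the quantum Blume--Capel chain it predicts a transition which becomes first order when the crystal field $D$ exceeds $\Dt=(\sqrt5-2)^{1/2}$. The aim of this paper is to prove predictions of this kind for interacting chains at zero temperature. We consider an arbitrary on-site Hamiltonian and Ising-type ferromagnetic couplings which decrease linearly to zero over a finite range $R$. We show that the magnetisation of every ergodic ground state minimises the mean-field energy up to an error of order $1/R$. The proof is variational and needs neither reflection positivity nor a weak transverse field. For the Blume--Capel model, we obtain the mean-field first-order line in closed form. We then prove that the chain has a first-order transition close to this line as soon as $D-\Dt$ exceeds a constant times $R^{-1/3}$. For $D\le\Dt$, any discontinuity vanishes as $R\to\infty$.
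\end{abstract}

\section{Introduction}

A natural way of giving mean-field theory an exact meaning is to spread the interaction over a long distance $R$ while keeping its total strength fixed. This idea goes back to Kac, Uhlenbeck and Hemmer~\cite{KUH} and to Lebowitz and Penrose~\cite{LP} -- see Lieb~\cite{Lieb} for quantum systems, and Brand\~ao and Harrow~\cite{BH} for ground-state energies on graphs of large degree. It shows that the energy, or the free energy, tends to its mean-field value. This does not establish a phase transition at any finite $R$, since a limit of smooth functions can have a kink. That is what happens in a classical chain at positive temperature.

Martirosyan, Monin-Baroille, Moueddene, Shabat and Berche~\cite{MMMSB} recently applied the mean-field approximation to the ground states of the Ising and Blume--Capel chains. For the second model they found the critical line and the tricritical point. They determined the first-order line near that point and asymptotically at large crystal field.

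The question considered here is whether such a first-order transition takes place in a chain with a finite interaction range, once all quantum fluctuations are included. We will prove the inequality
\[
f(m)\le \min f+\frac{\rm const}{R},
\]
where $f$ is the mean-field energy and $m$ is the exact magnetisation of any ergodic ground state (Theorem~\ref{thm1}). A barrier in $f$ therefore forbids a whole interval of magnetisations. For the Blume--Capel chain this gives a first-order transition at every $D>\Dt$, provided that $R$ is large enough (Theorem~\ref{thm2}).

The closest earlier results concern classical systems. An inequality of this form, and its use to force a jump, are due to Biskup and Chayes~\cite{BC}. They were extended to long-range forces in Ref.~\cite{BCC}. Both works rest on infrared bounds, which require reflection positivity and, in dimensions one and two, slowly decaying couplings. First-order transitions at finite range have been obtained in dimension $d\ge2$ by Pirogov--Sinai theory~\cite{LMP,GM} and, for a box model, by chessboard estimates~\cite{HJLP}. Symmetry breaking is known in layered Ising systems~\cite{Fontes}, whose geometry resembles the space-time of our chains. On the quantum side, the expansions of Refs.~\cite{BKU,DFF} treat the off-diagonal terms as a small perturbation, which here means $D\gg1$. To our knowledge, none of these results covers first-order transitions in the ground state of a finite-range chain whose transverse field is not small.

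\section{From nearest-neighbour to finite-range spin chains}

\subsection{Ising and Blume--Capel models}

Each site $n\in\mathbb Z$ carries the same finite-dimensional Hilbert space and two Hermitian matrices: an order parameter $\op s$ with $\|\op s\|\le1$, and an on-site Hamiltonian $\op u$. For an integer $R\ge1$ and $\lambda>0$, the Hamiltonian is
\begin{equation}\label{H}
\op H=\sum_n\op u(n)-\lambda\sum_n\sum_{r=1}^{R}J_r\,\op s(n)\op s(n+r),
\qquad J_r=\frac{2(R+1-r)}{R(R+1)} .
\end{equation}
The couplings satisfy $\sum_rJ_r=1$. We work in a basis in which $\op s$ is diagonal, and set
\[
\kappa=\max_\alpha\sum_{\alpha'\ne\alpha}|\op u_{\alpha\alpha'}|,\qquad K=\lambda+\kappa .
\]
The Ising chain has $\op s=\sigma_x$ and $\op u=-\sigma_z$. The Blume--Capel chain has
\begin{equation}\label{BCdef}
\op s=\op s_x=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
\op u=D\op s_x^2-\op s_z,\qquad
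\op s_z=\frac1{\sqrt2}\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},
\end{equation}
so that $\kappa=\sqrt2$. For $R=1$ these are the two chains of Ref.~\cite{MMMSB}.

By a \emph{ground state} we mean a translation-invariant state $\omega$ of the infinite chain whose energy per site takes the smallest possible value, denoted by $e$. We use the following standard facts (Ref.~\cite{BR}, sections 4.3 and 6.2). The ground states form a compact face of the convex set of translation-invariant states. The extreme points of this face are ergodic: in such a state, the variance of the spatial average of a local observable tends to zero as the averaging length grows. In particular, the largest and smallest ground-state expectations of a local observable are attained in ergodic ground states. The spontaneous magnetisation is one such value.

\subsection{Mean-field energy}

Decoupling the interaction in \eqref{H} gives, for every $R$, the mean-field energy
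\begin{equation}\label{f}
f(m)=\lambda m^2+\min{\rm spec}\,(\op u-2\lambda m\op s)
=\min{\rm spec}\,\bigl[\op u-\lambda\op s^2+\lambda(\op s-m)^2\bigr].
\end{equation}
We write $f_*=\min f$ and $F=f-f_*\ge0$. The second expression shows that the minimisers lie in $[-1,1]$, and that $f$ has Lipschitz constant $4\lambda$ on this interval. The first shows that $f(m)-\lambda m^2$ is concave. Hence $F(a)+F(2a'-a)\le2F(a')+2\lambda(a-a')^2$, and therefore
\begin{equation}\label{semi}
F(a)\le2F(a')+2\lambda(a-a')^2\qquad\hbox{for all real }a,a'.
\end{equation}
Finally, put on each site a lowest eigenvector of $\op u-2\lambda m\op s$, with $m$ a minimiser. This product state has energy $\langle\op u\rangle-\lambda\langle\op s\rangle^2\le f_*$ per site, so that
\begin{equation}\label{upper}
e\le f_* .
\end{equation}

\section{Quantum mean-field bound for a general chain}

A magnetisation lying on a barrier of $f$ could only arise from a mixture of domains, and a domain wall costs an energy of order $R$. The difficulty is that the walls may be very far apart, whereas the error made by mean-field theory grows with the length of the chain. We overcome it in two steps. We first show that the exact ground state is optimal on every interval up to an error independent of $R$ and of the length. We then locate a wall by measurements whose total energy cost is also independent of both.

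\subsection{Decomposition into overlapping windows}

Let $\ell=R+1$ and $\lambda'=\lambda\ell/R$. We introduce the windows $W_j=\{j,\dots,j+R\}$ and the operators
\[
\mu_j=\frac1\ell\sum_{n\in W_j}\op s(n),\qquad
\op k_n(m)=\op u(n)-\lambda\op s(n)^2+\lambda'(\op s(n)-m)^2,\qquad
\op h_j=\frac1\ell\sum_{n\in W_j}\op k_n(\mu_j).
\]
Expanding the square gives
\begin{equation}\label{P}
\op h_j=\frac1\ell\sum_{n\in W_j}\op u(n)-\lambda\op P_j,\qquad
\op P_j=\frac1{R\ell}\sum_{\substack{n,n'\in W_j\\ n\ne n'}}\op s(n)\op s(n'),\qquad
\|\op P_j-\mu_j^2\|\le\frac1R .
\end{equation}
Two sites at distance $r\le R$ belong to $\ell-r$ common windows, so that $\op H=\sum_j\op h_j$. For any real number $m$ we also have
\begin{equation}\label{lin}
\frac1\ell\sum_{n\in W_j}\op k_n(m)=\op h_j+\lambda'(\mu_j-m)^2,\qquad \op k_n(m)\ge f(m).
\end{equation}
For a finite interval $\Lambda$ of window indices, we define
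\[
\op H_\Lambda=\sum_{j\in\Lambda}(\op h_j-e),\qquad
\op A_\Lambda=\frac1{|\Lambda|}\sum_{j\in\Lambda}\mu_j,\qquad
\op V_\Lambda=\sum_{j\in\Lambda}(\mu_j-\op A_\Lambda)^2 .
\]
Every ground state satisfies $\omega(\op H_\Lambda)=0$.

Let $\op B$ be an average of some of the $\mu_j$ whose windows contain a given site $n$. Then $\op B=(R\op B'+\op s(n))/\ell$, where $\op B'$ is a weighted average of the other spins. It follows that $\|\op B-\op B'\|\le2/\ell$ and
\[
\lambda'(\op s(n)-\op B)^2=\frac{\lambda R}\ell(\op s(n)-\op B')^2\ge\lambda(\op s(n)-\op B')^2-\frac{4\lambda}\ell .
\]
The operator $\op B'$ commutes with all operators at site $n$, so we may apply \eqref{f} in each of its eigenspaces. With the Lipschitz bound on $f$, this gives
\begin{equation}\label{site}
\op k_n(\op B)\ge f(\op B')-\frac{4\lambda}\ell\ge f(\op B)-\frac{12\lambda}\ell .
\end{equation}
Taking $\op B=\mu_j$ and using \eqref{upper}, we obtain a first local bound,
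\begin{equation}\label{pot}
\op H_\Lambda\ge\sum_{j\in\Lambda}F(\mu_j)-\frac{12\lambda|\Lambda|}\ell .
\end{equation}

A second bound controls the variations of $\mu_j$. Suppose that $|\Lambda|\le\ell$. For each site $n$, let $\Lambda(n)$ be the set of $j\in\Lambda$ with $n\in W_j$. When it is not empty, let $\op B_n$ be the average of $\mu_j$ over $\Lambda(n)$. Then
\[
\sum_{j\in\Lambda(n)}\op k_n(\mu_j)=|\Lambda(n)|\,\op k_n(\op B_n)+\frac{\lambda'}{2|\Lambda(n)|}\sum_{i,j\in\Lambda(n)}(\mu_i-\mu_j)^2 .
\]
We sum over $n$, using \eqref{upper}, \eqref{site} and $\sum_n|\Lambda(n)|=\ell|\Lambda|$:
\[
\op H_\Lambda\ge-12\lambda+\frac{\lambda'}{2\ell|\Lambda|}\sum_{i,j\in\Lambda}(\ell-|i-j|)(\mu_i-\mu_j)^2 .
\]
At least half of the indices $i\in\Lambda$ lie within $3|\Lambda|/4$ of both ends of $\Lambda$. For each of them, the sum over $j$ is at least $\ell\,\op V_\Lambda/4$. Hence
\begin{equation}\label{grad}
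\lambda'\op V_\Lambda\le16\,(\op H_\Lambda+12\lambda)\qquad\hbox{if }|\Lambda|\le\ell .
\end{equation}

\subsection{Energy cost of a measurement}

We will measure block magnetisations with a finite precision $\eta$. The estimate below is a spin version of the IMS localisation formula~\cite{CFKS}. Let $\chi(v)=\eta^{-1/2}\cos(\pi v/2\eta)$ for $|v|\le\eta$, and $\chi(v)=0$ otherwise. Then $\int\chi^2=1$ and $\int\chi'^2=\pi^2/4\eta^2$. The measurement of $\op A_{\Lambda'}$ with outcome $t$ is described by the diagonal operator $\chi_t=\chi(\op A_{\Lambda'}-t)$.

Write $\op A_{\Lambda'}=\sum_nc_n\op s(n)$. The coefficients are non-negative, sum to one, and are at most $1/\max(\ell,|\Lambda'|)$. The same bound therefore holds for $\sum_nc_n^2$.

The off-diagonal part of $\op H_\Lambda$ comes from the terms $\op u(n)$, each of which has a weight between $0$ and $1$. Consider two configurations which differ only at site $n$, and let $v,v'$ be the corresponding values of $\op A_{\Lambda'}$, so that $|v-v'|\le2c_n$. In $\int\chi_t\op H_\Lambda\chi_t\,dt$, their matrix element is multiplied by $1-\varepsilon$, where
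\[
0\le\varepsilon=\frac12\int\bigl[\chi(v-t)-\chi(v'-t)\bigr]^2dt\le\frac{\pi^2(v-v')^2}{8\eta^2}\le\frac{5c_n^2}{\eta^2}.
\]
Diagonal elements are unchanged. The norm of a Hermitian matrix is at most its largest absolute row sum, hence, for any $\Lambda$ and $\Lambda'$,
\begin{equation}\label{cost}
\Bigl\|\int\chi_t\op H_\Lambda\chi_t\,dt-\op H_\Lambda\Bigr\|\le\frac{5\kappa}{\eta^2\max(\ell,|\Lambda'|)} .
\end{equation}

This bounds the mean increase of energy in any initial state. The costs of successive measurements therefore add, even if each block is chosen according to the previous outcomes. Moreover, all the $\chi_t$ are diagonal. The distribution of the spin configuration, averaged over the outcomes, is thus unchanged, and each outcome lies within $\eta$ of the value of the measured quantity in that configuration.

\subsection{Energy of an arbitrary interval}

The bound \eqref{pot} deteriorates with the length of $\Lambda$. We now remove this dependence. The boundary interaction is linearised, as in the approximating Hamiltonian method~\cite{Bog}, and the interval is then repeated by reflections. This repetition is borrowed from chessboard estimates~\cite{FILS}, but here it only serves to build a trial state.

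Let $|\Lambda|>2R$, and write $\Lambda=\{n_--R,\dots,n_+\}$. The interval of sites $I=\{n_-,\dots,n_+\}$ has length $|I|=|\Lambda|-R\ge\ell$. Let $\Lambda_-$ and $\Lambda_+$ be the first $R$ and the last $R$ indices of $\Lambda$. They label the windows which cross the left and the right end of $I$. The other windows of $\Lambda$ lie inside $I$. For two real numbers $m_\pm$, we define an operator acting on $I$,
\[
\op G=\sum_{j:\,W_j\subset I}\op h_j+\frac1\ell\sum_\pm\sum_{j\in\Lambda_\pm}\ \sum_{n\in W_j\cap I}\op k_n(m_\pm).
\]

Tile the chain with $I$ and its successive mirror images. Put a lowest eigenvector of $\op G$ on $I$, and its mirror images on the other tiles. The two tiles which meet at a junction carry the same number, $m_+$ or $m_-$, at that junction. A window crosses at most one junction. If it does, we bound $\op h_j$ from above by $\ell^{-1}\sum_{n\in W_j}\op k_n(m_\pm)$, according to \eqref{lin}. The terms belonging to each tile then add up to $\op G$ or to its mirror image. A periodic state has energy at least $e$ per site, as one sees by averaging it over translations. We conclude that $\op G\ge e|I|$.

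The terms $\ell^{-1}\op k_n(m_\pm)$ with $j\in\Lambda_\pm$ and $n\in W_j\setminus I$ were left out of $\op G$. There are $R\ell/2$ of them on each side, and each is at least $f_*/\ell\ge e/\ell$. Adding them and using \eqref{lin} again, we find that for all $m_\pm$
\[
\op H_\Lambda+\lambda'\sum_\pm\Bigl[\op V_{\Lambda_\pm}+R\,(\op A_{\Lambda_\pm}-m_\pm)^2\Bigr]\ge0 .
\]
We multiply this inequality on both sides by $\chi(\op A_{\Lambda_-}-m_-)\chi(\op A_{\Lambda_+}-m_+)$, with $\eta^2=1/\ell$, and integrate over $m_\pm$. By \eqref{cost},
\begin{equation}\label{ends}
\op H_\Lambda\ge-10\kappa-2\lambda-\lambda'(\op V_{\Lambda_-}+\op V_{\Lambda_+}).
\end{equation}

It remains to bound the last term. Among all intervals up to some given length, choose $\Lambda$ so that the lowest eigenvalue $E$ of $\op H_\Lambda$ is as small as possible. If $|\Lambda|\le2R$, then $E\ge-24\lambda$ by \eqref{pot}. Otherwise, take expectations in the corresponding eigenvector. The choice of $\Lambda$ gives $\langle\op H_{\Lambda\setminus\Lambda_\pm}\rangle\ge E=\langle\op H_\Lambda\rangle$, that is, $\langle\op H_{\Lambda_\pm}\rangle\le0$. Then $\lambda'\langle\op V_{\Lambda_\pm}\rangle\le192\lambda$ by \eqref{grad}, and $E\ge-10\kappa-386\lambda$ by \eqref{ends}. The maximal length was arbitrary, so
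\begin{equation}\label{uniform}
\op H_\Lambda\ge-400K\qquad\hbox{for every interval }\Lambda .
\end{equation}

\subsection{Locating a domain wall}

Fix a real number $a$, and let $b=\lfloor\ell/2\rfloor\ge R/2$. We call an interval of $2^kb$ window indices a block of level $k$. The notation $[v,v']$ stands for the segment between $v$ and $v'$, in either order. For a block $\Lambda$ of level at least one, with halves $\Lambda'$ and $\Lambda''$, we define the diagonal operator
\[
d(\Lambda)={\rm dist}\bigl(a,[\op A_{\Lambda'},\op A_{\Lambda''}]\bigr).
\]
It vanishes when the magnetisations of the two halves lie on opposite sides of $a$.

Consider first a block of level one. Its length $N=2b$ is either $R$ or $\ell$. We have $|\op A_\Lambda-a|\le d(\Lambda)+\frac12|\op A_{\Lambda'}-\op A_{\Lambda''}|$ and $\frac N4(\op A_{\Lambda'}-\op A_{\Lambda''})^2\le\op V_\Lambda$. Thus
\[
\sum_{j\in\Lambda}(\mu_j-a)^2=\op V_\Lambda+N(\op A_\Lambda-a)^2\le3\op V_\Lambda+2Nd(\Lambda)^2 .
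\]
We sum \eqref{semi} over $a'=\mu_j$, and then use \eqref{pot} and \eqref{grad}. With $v_+=\max(v,0)$, this yields
\[
R\,\bigl[F(a)-4\lambda d(\Lambda)^2\bigr]_+\le2\sum_{j\in\Lambda}F(\mu_j)+6\lambda\op V_\Lambda\le98\,(\op H_\Lambda+12\lambda).
\]
Now let $\Lambda_k=\{1,\dots,2^kb\}$, and suppose that $\Lambda\subset\Lambda_p$ for some $p\ge1$. The rest of $\Lambda_p$ consists of at most two intervals, to which \eqref{uniform} applies. Therefore
\begin{equation}\label{wall}
\op H_{\Lambda_p}\ge\frac R{98}\bigl[F(a)-4\lambda d(\Lambda)^2\bigr]_+-12\lambda-800K .
\end{equation}

The position of a wall is not known in advance, so we determine $\Lambda$ by a sequence of measurements. Blocks of level $k$ are always measured with precision $\eta_k=2^{-k/4}R^{-1/2}$. Set
\[
d_0={\rm dist}\bigl(a,[\op A_{\Lambda_0},\op A_{\Lambda_p}]\bigr).
\]
We repeatedly use the following observation. If the end points of several segments are known within $\eta$, the segment which appears closest to $a$ is at a true distance exceeding the smallest one by at most $2\eta$.

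We begin by measuring $\op A_{\Lambda_0},\dots,\op A_{\Lambda_p}$. The segments $[\op A_{\Lambda_k},\op A_{\Lambda_{k+1}}]$ cover $[\op A_{\Lambda_0},\op A_{\Lambda_p}]$, and we select the one which appears closest to $a$. Since $\op A_{\Lambda_{k+1}}$ is the midpoint of $\op A_{\Lambda_k}$ and $\op A_{\Lambda_{k+1}\setminus\Lambda_k}$, the selected index satisfies $d(\Lambda_{k+1})\le d_0+2\eta_0$. We take this $\Lambda_{k+1}$ as the current block.

As long as the current block has a level $i+2\ge2$, we measure the magnetisations of its four quarters, which have level $i$. The three pairs of adjacent quarters define three segments. Their union contains the magnetisations of both halves of the block and the segment between them. We select the pair whose segment appears closest to $a$, and take it as the new current block. The level decreases by one, and $d$ increases by at most $2\eta_i$.

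The procedure ends with a block $\Lambda\subset\Lambda_p$ of level one, for which
\begin{equation}\label{found}
d(\Lambda)\le d_0+2\eta_0+2\sum_{i\ge0}\eta_i\le d_0+15R^{-1/2}.
\end{equation}
At most five blocks of each level have been measured. By \eqref{cost}, the mean value of $\op H_{\Lambda_p}$ has increased by at most
\begin{equation}\label{total}
\sum_{k\ge0}\frac{25\kappa}{\eta_k^2\,2^kb}\le50\kappa\sum_{k\ge0}2^{-k/2}\le171\kappa ,
\end{equation}
whatever the value of $p$.

\subsection{Magnetisation of the ground states}

We apply this procedure to a ground state $\omega$, for which $\omega(\op H_{\Lambda_p})=0$. Once the outcomes are given, $\Lambda$ is a fixed block, and \eqref{wall} can be used in the resulting state. In that state, $4\lambda d(\Lambda)^2\le8\lambda d_0^2+1800\lambda/R$ with probability one, by \eqref{found}. Averaging over the outcomes and using \eqref{total}, we obtain
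\[
\frac R{98}\,\omega\Bigl(\bigl[F(a)-8\lambda d_0^2\bigr]_+\Bigr)\le171\kappa+\frac{1800}{98}\lambda+12\lambda+800K\le971K .
\]
If $\omega$ is ergodic, $\op A_{\Lambda_p}$ converges in probability to $m=\omega(\op s(0))$ as $p\to\infty$. The expression in brackets is a Lipschitz function of $\op A_{\Lambda_p}$, so we may replace $\op A_{\Lambda_p}$ by $m$ in $d_0$. Keeping only the configurations with $d_0=0$ proves the following result.

\begin{theorem}\label{thm1}
Let $\omega$ be an ergodic ground state of \eqref{H}, with arbitrary $\op u$, $\lambda>0$ and $R\ge1$. Let $m=\omega(\op s(0))$ and $\op A=\op A_{\Lambda_0}$. For every real $a$,
\begin{equation}\label{main1}
\bigl(f(a)-\min f\bigr)\ {\rm Prob}_\omega\bigl(a\hbox{ lies between }\op A\hbox{ and }m\bigr)\le\frac{10^5(\lambda+\kappa)}R ,
\end{equation}
end points included. In particular, for $a=m$,
\begin{equation}\label{main2}
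f(m)\le\min f+\frac{10^5(\lambda+\kappa)}R .
\end{equation}
\end{theorem}

\subsection{Consistency check on the Ising chain}

For the Ising chain with $\lambda\ge1/2$, we have $F(m)=(x-2\lambda)^2/4\lambda$ with $x=\sqrt{1+4\lambda^2m^2}$. At fixed $\lambda$, equation \eqref{main2} gives
\[
m^2=1-\frac1{4\lambda^2}+O(R^{-1/2}).
\]
The chain is thus ordered at every $\lambda>1/2$ when $R$ is large, although the nearest-neighbour chain orders only for $\lambda>1$~\cite{Pfeuty}. This example also shows that ergodicity is needed, since the symmetric mixture of the two ordered states has $m=0$.

\section{Application to the Blume--Capel chain}

The Blume--Capel model~\cite{Blume,Capel} is the standard example of a system with a tricritical point. Its nearest-neighbour quantum chain has been studied by finite-size scaling~\cite{Alcaraz,Gehlen}, and a survey of variational, mean-field and Monte Carlo work on its quantum versions is given in Ref.~\cite{MMMSB}. To apply Theorem~\ref{thm1} we need the global shape of $f$, which a truncated Landau expansion does not provide. We take $D\ge0$ throughout.

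\subsection{Exact solution of the mean-field problem}

Instead of solving the cubic equation for the eigenvalues, we use the lowest eigenvalue as the variable. Call it $-x$, for the matrix $\op u-2\lambda m\op s$ defined by \eqref{BCdef}. With $S=\sqrt{D^2+4}$, $\Gamma=(S+D)/2$ and $x_0=1/\Gamma$, the characteristic equation reads
\begin{equation}\label{g}
4\lambda^2m^2=g(x)=(x+D)^2-1-\frac Dx=\frac{(x-x_0)(x+D)(x+\Gamma)}x .
\end{equation}
The function $x(m)$ is even and convex, with $x(0)=x_0$, and $g$ increases from $0$ to $\infty$ on $[x_0,\infty)$. Equation \eqref{g} is thus a bijection between $m^2\ge0$ and $x\ge x_0$. We introduce
\begin{equation}\label{line}
x_1=\sqrt{D\Gamma},\qquad \lambda_1=\tfrac14\bigl(\sqrt D+\sqrt\Gamma\bigr)^2,\qquad\theta=1-\lambda_1/\lambda .
\end{equation}
Since $(x+D)(x+\Gamma)/x=4\lambda_1+(x-x_1)^2/x$, we obtain the identity
\begin{equation}\label{exact}
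f(m)-f(0)=\frac{g(x)}{4\lambda}-(x-x_0)=(x-x_0)\Bigl[\frac{(x-x_1)^2}{4\lambda x}-\theta\Bigr].
\end{equation}

The order of the transition depends on the sign of $\delta=x_1-x_0$. As $D=\Gamma-1/\Gamma$, the condition $\delta>0$ is equivalent to $\Gamma^4-\Gamma^2>1$, that is, to
\[
D>\Dt=\sqrt{\sqrt5-2}.
\]
If $D\le\Dt$, then $D\le x_0^3$, and $g''=2(x^3-D)/x^3$ is positive for $x>x_0$. There is a unique minimiser $x_*$. The corresponding magnetisation $m_{\rm MF}\ge0$ is continuous in $\lambda$, and it vanishes up to $\lambda_c=g'(x_0)/4=S\Gamma^2/4$.

If $D>\Dt$, equation \eqref{exact} shows that the only minimiser is $x_0$ for $\lambda<\lambda_1$, and that the minimisers satisfy $x\ge x_1$ for $\lambda>\lambda_1$. At $\lambda_1$ they are $x_0$ and $x_1$. The whole first-order line and the jump $m_1$ of the magnetisation are therefore given by
\begin{equation}\label{closed}
\lambda_1(D)=\frac14\Biggl(\sqrt D+\sqrt{\frac{D+\sqrt{D^2+4}}2}\,\Biggr)^{2},\qquad
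m_1^2=\frac{\sqrt{D\Gamma}-1/\Gamma}{\lambda_1}.
\end{equation}
The values of $\Dt$ and $\lambda_c$ agree with Ref.~\cite{MMMSB}. So do the two limits of \eqref{closed}: $\lambda_1^{-1}\simeq1.201$ at $\Dt$, and $\lambda_1\sim D$, $m_1\to1$ as $D\to\infty$.

\subsection{Slope of the exact ground-state energy}

We return to the interacting chain. Fix any $L\ge2$, and restrict the parameters to
\begin{equation}\label{range}
0\le D\le L-1,\qquad \tfrac14\le\lambda\le L .
\end{equation}
From now on, $c$ and $C$ denote positive constants which depend only on $L$ and may change from line to line. The same convention applies to the symbol $O(\cdot)$. For $|m|\le1$, we have $1/L\le x\le1+2L$ and $c\le g'(x)\le C$. At fixed $\lambda$, variations of $x$ and of $m^2$ are therefore comparable.

For a ground state, let $q=\omega(\op P_0)$. By \eqref{P}, the energy per site of any given state is an affine function of $\lambda$, with slope $-q$. Hence $e(\lambda)$ is concave, and $q\le q'$ for any two ground states at couplings $\lambda<\lambda'$. Limits of ground states are ground states. It follows that the left and right derivatives of $-e$ are the smallest and largest values of $q$ at the given coupling. Both are attained in ergodic states.

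We now compare $q$ with $m^2$ in an ergodic ground state. By \eqref{g} and \eqref{exact}, $4\lambda xF$ is a monic cubic polynomial in $x$. By Chebyshev's theorem, its modulus reaches at least $w^3/32$ on any interval of length $w$. When the magnetisation runs over an interval of length $\rho$ in $[-1,1]$, its square runs over an interval of length at least $\rho^2/4$. Such an interval therefore contains a point $a$ with $F(a)\ge c\rho^6$.

We apply this to $[m,m+\rho]$ and $[m-\rho,m]$, whenever they lie in $[-1,1]$. Equation \eqref{main1} then gives ${\rm Prob}_\omega(|\op A-m|\ge\rho)\le C/(R\rho^6)$, so that
\[
\omega(\op A^2)-m^2\le\int_0^\infty2\rho\,\min\Bigl(1,\frac C{R\rho^6}\Bigr)d\rho\le CR^{-1/3}.
\]
By translation invariance, $\omega(\mu_0^2)-\omega(\op A^2)=\omega(\op V_{\Lambda_0})/b$, which is at most $384/R$ by \eqref{grad}. Together with \eqref{P}, this proves that
\begin{equation}\label{qm}
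|q-m^2|\le CR^{-1/3}.
\end{equation}

\subsection{Weak crystal field}

For $D\le\Dt$ we have $g''(x)\ge c(x-x_0)$. Regarded as a function of $x$, the minimised energy also satisfies $F'(x_*)(x-x_*)\ge0$. Taylor's formula with integral remainder gives $F\ge c|x-x_*|^3$. By \eqref{main2} and \eqref{qm}, every ergodic ground state then obeys
\begin{equation}\label{weak}
m^2=m_{\rm MF}^2+O(R^{-1/3}),\qquad q=m_{\rm MF}^2+O(R^{-1/3}).
\end{equation}
These estimates are uniform across the transition. Any jump of $m^2$ or of $\partial_\lambda e$ is thus at most of order $R^{-1/3}$.

\subsection{Strong crystal field}

Let $D>\Dt$. Differentiating $x_0$ and $x_1$ with respect to $D$ shows that $\delta$ is comparable to $D-\Dt$, and so is $m_1^2=\delta/\lambda_1$. We also have $0.8<\lambda_1\le L-\frac12$. We assume that $\delta\ge C_1R^{-1/3}$, with a constant $C_1\ge1$ to be chosen large in terms of $L$. The constants $c$ and $C$ will not depend on $C_1$.

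Evaluating \eqref{exact} at $x_0$ and $x_1$ gives $f_*\le f(0)-\theta_+\delta$. By \eqref{main2}, the value of $x$ associated with the magnetisation of an ergodic ground state satisfies
\begin{equation}\label{key}
c\,(x-x_0)(x-x_1)^2+\bigl[\theta_+\delta-\theta(x-x_0)\bigr]\le\frac CR .
\end{equation}
We call the state \emph{disordered} if $x-x_0\le\delta/2$, and \emph{ordered} otherwise.

In a disordered state, $|x-x_1|\ge\delta/2$ and the bracket in \eqref{key} is at least $\theta_+\delta/2$. Hence
\begin{equation}\label{dis}
m^2\le\frac C{R\delta^2}\le CR^{-1/3},\qquad\theta\le\frac C{R\delta}.
\end{equation}
In an ordered state, the bracket is at least $|\theta|\delta/2$ if $\theta\le0$, and it equals $\theta(x_1-x)$ if $\theta>0$. Hence
\begin{equation}\label{ord}
m^2\ge c\delta,\qquad\theta\ge-\frac C{R\delta},\qquad
|x-x_1|\le\frac C{\sqrt{R\delta}}+\frac{C\theta_+}\delta .
\end{equation}
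By \eqref{qm}, disordered states have $q\le CR^{-1/3}$ and ordered states have $q\ge c\delta-CR^{-1/3}$. For $C_1$ large, these two ranges are separated by a gap which does not depend on $\lambda$.

The bounds on $\theta$ show, again for $C_1$ large, that all ergodic ground states are disordered near $\lambda=1/4$ and ordered near $\lambda=L$. Let $\lambda_R$ be the supremum of the couplings in \eqref{range} at which a disordered ergodic ground state exists. Above $\lambda_R$ all of them are ordered. Below $\lambda_R$ all are disordered, because $q$ is monotone in $\lambda$. Letting $\lambda$ tend to $\lambda_R$ from either side in \eqref{dis} and \eqref{ord}, we get
\[
|\theta|\le\frac C{R\delta}\qquad\hbox{at }\lambda=\lambda_R .
\]

Limits of ground states taken from the two sides are ground states at $\lambda_R$, with values of $q$ on the two sides of the gap. The extreme values of $q$ are attained in ergodic states, so both types of ergodic state exist at $\lambda_R$. For an ordered one, \eqref{ord} gives $|x-x_1|\le CR^{-1/3}$. Comparing $m^2=g(x)/4\lambda_R^2$ with $m_1^2=g(x_1)/4\lambda_1^2$, we find that $m^2$, and hence $q$, equals $m_1^2+O(R^{-1/3})$. This determines the jump of $\partial_\lambda e$. For $\lambda>\lambda_R$, the monotonicity of $q$ and \eqref{qm} give $m^2\ge m_1^2-CR^{-1/3}$.

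Finally, the exchange of the states $\op s_x=\pm1$ is a symmetry of $\op H$, so ordered states come in pairs of opposite magnetisation. We have proved the following statement.

\begin{theorem}\label{thm2}
For every $L\ge2$ there are constants $C_0$ and $C$ with the following property. Consider the Blume--Capel chain \eqref{H}, \eqref{BCdef} in the region \eqref{range}, with $\lambda_1$ and $m_1$ given by \eqref{closed}. If
\[
D\ge\Dt+C_0R^{-1/3},
\]
there is a coupling $\lambda_R$, with $|\lambda_R-\lambda_1|\le C/[R(D-\Dt)]$, such that:
\begin{enumerate}
\item[(i)] every ergodic ground state has $m^2\le C/[R(D-\Dt)^2]$ for $\lambda<\lambda_R$, and $m^2\ge m_1^2-CR^{-1/3}$ for $\lambda>\lambda_R$;
\item[(ii)] the derivative $-\partial_\lambda e$ jumps at $\lambda_R$ by $m_1^2+O(R^{-1/3})$;
\item[(iii)] at least three ergodic ground states coexist at $\lambda_R$: one with $m^2\le C/[R(D-\Dt)^2]$, and two of opposite magnetisations with $m^2=m_1^2+O(R^{-1/3})$.
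\end{enumerate}
The constant $C_0$ can be chosen so that the error terms in (i)--(iii) are smaller than $m_1^2/4$. If instead $D\le\Dt$, then \eqref{weak} holds for every ergodic ground state.
\end{theorem}

The threshold is therefore sharp in the limit of long range: the chain has a discontinuity which survives as $R\to\infty$ if and only if $D>\Dt$.

\subsection{Mean-field exponents along the transition line}

In the ordered phase with $D\le\Dt$, the minimiser solves $g'(x_*)=4\lambda$. At fixed $D<\Dt$, the second derivative $g''$ is bounded below by a positive constant. Then $m_{\rm MF}$ is of order $(\lambda-\lambda_c)^{1/2}$, and $F$ is bounded below by a multiple of $(x-x_*)^2$. The error on $m^2$ in \eqref{weak} improves to $R^{-1/2}$, with a constant depending on $D$. At $D=\Dt$ we have $g''(x_0)=0$ and $g'''(x_0)>0$, so $m_{\rm MF}$ is of order $(\lambda-\lambda_c)^{1/4}$.

The ratio $|m|/m_{\rm MF}$ thus tends to one as $R\to\infty$, provided that $\lambda-\lambda_c\gg R^{-1/2}$ on the critical line, or $\lambda-\lambda_c\gg R^{-2/3}$ at the tricritical point. Outside these windows, the exponents $\beta=1/2$ and $\beta=1/4$ found in Ref.~\cite{MMMSB} describe the interacting chain.

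\section{Conclusion}

We have shown that the mean-field energy controls the exact ground states of the chains \eqref{H}, with an error of order $1/R$ and for any on-site Hamiltonian. The argument is specific to one dimension, where an interval has only two ends. It rests on the fact that a domain wall costs an energy of order $R$, whereas cutting the chain and locating the wall cost an energy of order one.

For the Blume--Capel model, the mean-field first-order line has the closed form \eqref{closed}. Every point of this line is approached by first-order transitions of chains with finite range, including the points close to the tricritical point, where the transverse field is comparable to the other terms.

Our results have three limitations. The constants are far from optimal, and the theorems give no useful information on the nearest-neighbour chain. Below $\lambda_R$ we prove that the magnetisation is of order at most $R^{-1/2}$ at fixed $D$, but not that it vanishes identically; the classical argument of Ref.~\cite{BC} has the same limitation. Finally, for $D\le\Dt$ we bound the possible jump, but we do not prove that the transition is continuous at fixed $R$, nor do we determine its asymptotic critical exponents.

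\begin{thebibliography}{99}

\bibitem{KUH} M.~Kac, G.~E.~Uhlenbeck and P.~C.~Hemmer, \emph{J. Math. Phys.} \textbf{4}, 216 (1963).

\bibitem{LP} J.~L.~Lebowitz and O.~Penrose, \emph{J. Math. Phys.} \textbf{7}, 98 (1966).

\bibitem{Lieb} E.~H.~Lieb, \emph{J. Math. Phys.} \textbf{7}, 1016 (1966).

\bibitem{BH} F.~G.~S.~L.~Brand\~ao and A.~W.~Harrow, Product-state approximations to quantum ground states, arXiv:1310.0017.

\bibitem{MMMSB} M.~Martirosyan, A.~Monin-Baroille, L.~Moueddene, M.~M.~Shabat and B.~Berche, Mean-field theory for quantum spin chains, arXiv:2609.04717.

\bibitem{BC} M.~Biskup and L.~Chayes, Rigorous analysis of discontinuous phase transitions via mean-field bounds, \emph{Commun. Math. Phys.} \textbf{238}, 53 (2003).

\bibitem{BCC} M.~Biskup, L.~Chayes and N.~Crawford, Mean-field driven first-order phase transitions in systems with long-range interactions, \emph{J. Stat. Phys.} \textbf{122}, 1139 (2006).

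\bibitem{LMP} J.~L.~Lebowitz, A.~Mazel and E.~Presutti, \emph{J. Stat. Phys.} \textbf{94}, 955 (1999).

\bibitem{GM} T.~Gobron and I.~Merola, First-order phase transition in Potts models with finite-range interactions, \emph{J. Stat. Phys.} \textbf{126}, 507 (2007).

\bibitem{HJLP} Q.~He, I.~Jauslin, J.~Lebowitz and R.~Peled, Liquid-vapor transition in a model of a continuum particle system with finite-range modified Kac pair potential, arXiv:2510.24825.

\bibitem{Fontes} L.~R.~Fontes, D.~H.~U.~Marchetti, I.~Merola, E.~Presutti and M.~E.~Vares, Phase transitions in layered systems, arXiv:1406.3293; Layered systems at the mean field critical temperature, arXiv:1504.06767.

\bibitem{BKU} C.~Borgs, R.~Koteck\'y and D.~Ueltschi, \emph{Commun. Math. Phys.} \textbf{181}, 409 (1996).

\bibitem{DFF} N.~Datta, R.~Fern\'andez and J.~Fr\"ohlich, \emph{J. Stat. Phys.} \textbf{84}, 455 (1996).

\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, vols 1 and 2, 2nd edn (Springer, 1987 and 1997).

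\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators} (Springer, 1987), section 3.1.

\bibitem{Bog} N.~N.~Bogolubov Jr, \emph{Physica} \textbf{32}, 933 (1966).

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, \emph{Commun. Math. Phys.} \textbf{62}, 1 (1978).

\bibitem{Pfeuty} P.~Pfeuty, \emph{Ann. Phys.} \textbf{57}, 79 (1970).

\bibitem{Blume} M.~Blume, \emph{Phys. Rev.} \textbf{141}, 517 (1966).

\bibitem{Capel} H.~W.~Capel, \emph{Physica} \textbf{32}, 966 (1966).

\bibitem{Alcaraz} F.~C.~Alcaraz, J.~R.~Drugowich de Fel\'{\i}cio, R.~K\"oberle and J.~F.~Stilck, \emph{Phys. Rev. B} \textbf{32}, 7469 (1985).

\bibitem{Gehlen} G.~von Gehlen, \emph{Nucl. Phys. B} \textbf{330}, 741 (1990).

\end{thebibliography}

\end{document}
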